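# The Complexity of Gravity Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the complexity of the universal gravity model, the common form of the standard one-sector models of international trade and economic geography. The model has a trade elasticity $\phi>0$ and a supply elasticity $\psi$, and an equilibrium is known to exist whenever $1+\phi+\psi\neq0$. We prove a dichotomy over this whole range. If $\psi\ge-1/2$, the equilibrium is unique and can be computed to any precision in polynomial time. For any fixed $\psi<-1/2$, computing an approximate equilibrium is PPAD-complete, and deciding whether the equilibrium is unique is coNP-hard.

# 1 Introduction

General equilibrium gravity models [EK02, AvW03] are the main tools with which economists predict the effects of tariffs and transport infrastructure. With mobile workers, they also explain where people live and why cities form [Kru91, AA14, RR17]. Allen, Arkolakis and Takahashi [AAT20] showed that many of these models lead to one system of equations, which they called *universal gravity*.

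The system describes $n$ locations, each producing its own good. Shipping from $i$ to $j$ multiplies the price $p_i$ of good $i$ by a trade cost $\tau_{ij}$. Location $j$ divides its income among the goods in proportion to $(\tau_{ij}p_i)^{-\phi}$, where $\phi>0$ is the *trade elasticity*. Its output is proportional to $(p_j/P_j)^\psi$, where $P_j$ is its price index and $\psi$ is the *supply elasticity*. Prices are in equilibrium if the sales of every location equal its income. Trade models with a fixed labor supply typically have $\psi\ge0$, while agglomeration makes $\psi$ negative.

An equilibrium exists if $1+\phi+\psi\ne0$ [AAT20]. The proof is a fixed point argument and gives no efficient algorithm.

**Computing an Equilibrium**

For $\psi\ge0$ the equilibrium is unique [AAT20], and Allen, Arkolakis and Li [AAL24] find it by an iteration that converges under a spectral radius condition. For $-1/2\le\psi<0$ that condition fails, and [AAT20] proves uniqueness only for quasi-symmetric trade costs. For $\psi<-1/2$ there may be several equilibria. Homotopy methods have been applied to related spatial models [Oua24], without a polynomial bound on the running time. To our knowledge, no hardness result was known for any $\phi>0$.

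Known results for exchange markets do not settle the matter. When $\psi=0$, a gravity model is a market with CES utilities and elasticity of substitution $1+\phi$. CES markets are tractable when this elasticity is at least $1/2$ [CMPV05] and PPAD-complete when it is smaller [CPY17]. That hardness comes from complementary goods, whereas here all goods are substitutes.

We give a complete classification.

**Theorem 1** (Informal)**.** *Fix rational $\phi>0$ and $\psi\ne-1-\phi$. Computing an approximate equilibrium takes polynomial time if $\psi\ge-1/2$, and is* PPAD-*complete if $\psi<-1/2$.*

Hardness holds even when the locations differ only in their trade costs and these costs obey the triangle inequality. In the geography model of Allen and Arkolakis [AA14], the problem becomes hard as soon as agglomeration exceeds congestion, by however little (Example 2.1).

**Deciding Uniqueness**

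Uniqueness matters in applications, because otherwise the model makes no definite prediction. A particular geography may have a unique equilibrium even when the elasticities do not guarantee one. Allen and Arkolakis [AA25, Section 6.5] raise the following question:

> *When the spectral radius condition fails, how does the geography determine the number of equilibria?*

Cao and Wang [CW26] recently gave a sufficient condition for uniqueness in terms of the trade costs. We show that either the geography is irrelevant, or no efficiently checkable condition characterizes uniqueness unless P = NP.

**Theorem 2** (Informal)**.** *Fix rational $\phi>0$ and $\psi\ne-1-\phi$. If $\psi\ge-1/2$, the equilibrium is unique in every geography. If $\psi<-1/2$, deciding uniqueness is* coNP-*hard.*

In particular, the spectral radius condition is not necessary for uniqueness in all geographies. The necessity result of [AAL24] concerns a wider class of systems, in which the two equations in (2) below may have unrelated coefficients.

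Section 2 gives definitions, formal statements and an outline of the reductions. Section 3 contains the main construction, and Section 4 applies it to uniqueness. Section 5 presents the algorithm, and Section 6 proves membership in PPAD. Section 7 proves that the problem we reduce from is hard. Section 8 lists open questions.

# 2 Preliminaries and Main Results

**Notation.** Throughout, $\phi>0$ and $\psi$ are fixed rationals with $\chi:=1+\phi+\psi\ne0$. Constants, including those in $O(\cdot)$, depend only on $\phi$ and $\psi$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $f=e^{\pm\epsilon}g$ if $|\ln(f/g)|\le\epsilon$. Scalar functions and powers act on vectors coordinatewise. We use $\|\cdot\|$ for the maximum norm and for the matrix norm it induces.

## 2.1 Gravity Models and Their Equilibria

An *economy* consists of a positive $n\times n$ matrix $K$, where $K_{ij}=\tau_{ij}^{-\phi}$, and a positive vector $c$ of supply shifters. A positive price vector $p$ determines price indices $P_j$, incomes $Y_j$ and sales $S_i$:

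$$P_j^{-\phi}=\sum_iK_{ij}\,p_i^{-\phi},\qquad Y_j=c_j\,p_j\Big(\frac{p_j}{P_j}\Big)^{\psi},\qquad S_i=\sum_jK_{ij}\Big(\frac{p_i}{P_j}\Big)^{-\phi}Y_j. \tag{1}$$

Note that $\sum_iS_i=\sum_iY_i$ for every $p$.

**Definition 1** (Equilibria)**.** *A positive vector $p$ is an* $\epsilon$-equilibrium *if $S_i=e^{\pm\epsilon}Y_i$ for all $i$. It is an* equilibrium *if this holds with $\epsilon=0$.*

This is the model of [AAT20] with balanced trade and finite trade costs. Equilibria are closed under scaling, and uniqueness always means uniqueness up to scale.

The input of the problem **GRAVITY** is a rational economy and a rational $\epsilon>0$, all in binary. The goal is to find an $\epsilon$-equilibrium. Our results are the following.

**Theorem 3.** *If $\psi<-1/2$, then* **GRAVITY** *is* PPAD-*hard. This holds even when $\epsilon=1/n$, $c=\mathbf 1$, and the trade costs satisfy $\tau_{ii}=1\le\tau_{ij}\le\mathrm{poly}(n)$ and $\tau_{ik}\le\tau_{ij}\tau_{jk}$.*

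**Theorem 4.** *If $\psi<-1/2$, then deciding whether a rational economy has a unique equilibrium is* coNP-*hard, even when $p=\mathbf 1$ is known to be an equilibrium.*

**Theorem 5.** *If $\psi\ge-1/2$, then every economy has a unique equilibrium, and* **GRAVITY** *can be solved in polynomial time.*

**Theorem 6.** **GRAVITY** *is in* PPAD.

**Example 2.1** (Agglomeration and Congestion)**.** In [AA14], a location with population $L_i$ has productivity $\bar A_iL_i^{\alpha}$ and amenity $\bar u_iL_i^{\alpha'}$. The usual signs are $\alpha\ge0$ (agglomeration) and $\alpha'\le0$ (congestion). When all locations are inhabited, migration equalizes the welfare $(p_i/P_i)\bar A_i\bar u_iL_i^{\alpha+\alpha'}$ across them. If $\alpha+\alpha'\neq0$, we can solve for $L_i$. The output $\bar A_iL_i^{1+\alpha}$ is then proportional to $c_i(p_i/P_i)^\psi$, where

$$\psi=-\frac{1+\alpha}{\alpha+\alpha'}\qquad\text{and}\qquad c_i=\bar A_i(\bar A_i\bar u_i)^\psi .$$

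So Theorem 5 applies when $\alpha+\alpha'<0$. Theorems 3 and 4 apply when $\alpha+\alpha'>0$ and $\chi\ne0$.

## 2.2 Market Access Variables

We use a standard change of variables. Let

$$a=\frac{1+\psi}{\chi},\qquad b=\frac{\psi}{\chi},\qquad \omega_i=c_i^{\phi/\chi}.$$

Then $a\neq b$, and $a+b-2=-(1+2\phi)/\chi\ne0$. For positive vectors $x$ and $y$, put

$$Y_i=\omega_ix_i^by_i^a,\qquad \gamma_i=Y_i/y_i,\qquad \delta_i=Y_i/x_i .$$

**Definition 2** (Solutions)**.** *The pair $(x,y)$ is an* $\epsilon$-solution *of $(K,\omega)$ if*

$$x=e^{\pm\epsilon}K^T\gamma\qquad\text{and}\qquad y=e^{\pm\epsilon}K\delta. \tag{2}$$

*It is* exact *if this holds with $\epsilon=0$.*

**Lemma 1.** *If $p$ is an $\epsilon$-equilibrium, then $x_i=P_i^{-\phi}$, $y_i=Y_ip_i^\phi$ is an $\epsilon$-solution. If $(x,y)$ is an $\epsilon$-solution, then $p=\gamma^{-1/\phi}$ is an $O(\epsilon)$-equilibrium. For $\epsilon=0$ these maps are inverse to each other.*

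*Proof.* Under the substitution $x_i=P_i^{-\phi}$, $y_i=Y_ip_i^{\phi}$, the second equation of (1) is equivalent to $Y_i=\omega_ix_i^by_i^a$, and $\gamma=p^{-\phi}$. The first equation becomes $x=K^T\gamma$, and the third becomes $S_i/Y_i=(K\delta)_i/y_i$. This proves the first and last claims. For the second, the true value of $P^{-\phi}$ at $p$ is $K^T\gamma=e^{\pm\epsilon}x$. Using it in place of $x$ changes incomes and sales by factors $e^{O(\epsilon)}$. □

Scaling prices by $t$ corresponds to $(x,y)\mapsto(t^{-\phi}x,t^{1+\phi}y)$. This preserves $\epsilon$-solutions, and multiplies $Y$, $\gamma$ and $\delta$ by $t$, $t^{-\phi}$ and $t^{1+\phi}$.

**Lemma 2.** *Suppose that $x=e^{\pm\epsilon}\lambda_1K^T\gamma$ and $y=e^{\pm\epsilon}\lambda_2K\delta$ for positive scalars $\lambda_1,\lambda_2$. Then $(tx,ty)$ is a $3\epsilon$-solution, where $t^{a+b-2}=\lambda_1$.*

*Proof.* We have $\delta\cdot x=\gamma\cdot y$ and $\delta\cdot K^T\gamma=\gamma\cdot K\delta$, so $\lambda_1=e^{\pm2\epsilon}\lambda_2$. Multiplying $x$ and $y$ by $t$ multiplies $\gamma$ and $\delta$ by $t^{a+b-1}$. □

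Let $R$ be an integer with $R\ge\ln(\max K_{ij}/\min K_{ij})$. Define a map $H_\omega$ from $[-R,R]^{2n}$ to itself by

$$H_\omega(\ln x,\ln y)=\left(\ln\frac{K^T\gamma}{(K^T\gamma)_1},\ \ln\frac{K\delta}{(K\delta)_1}\right). \tag{3}$$

By Brouwer's theorem it has a fixed point. Lemmas 1 and 2 then recover the existence theorem of [AAT20].

## 2.3 Cubic Systems

Both reductions pass through *cubic systems*, which are systems of the form $z^3=Wz+h$ with $z\in\mathbb R^N$.

The input of the problem **CUBIC** is a matrix $W\in\{-1,0,1\}^{N\times N}$ with $\|W\|\le2$ and a rational vector $h$ with $\|h\|\le1$. The goal is to find $z$ with $\|z^3-Wz-h\|\le1/100$. We prove the following in Section 7.

**Theorem 7.** **CUBIC** *is* PPAD-*hard.*

Our main technical result is that gravity models simulate arbitrary cubic systems.

**Theorem 8** (Simulation)**.** *Let $\psi<-1/2$. There are constants $k$ and $T_0$ with the following property. Let $W\in[-1,1]^{N\times N}$ be rational, let $T\ge\max\{N,T_0\}$ be an integer, and put $\zeta=T^{-k}$. In time polynomial in $\log T$ and the size of $W$, one can construct:*

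- *a rational doubly stochastic matrix $K$ with $O(N)$ rows and entries in $[\zeta,1]$;*
- *weights $\omega(h)$ with entries in $[1/2,2]$, which are continuous, efficiently approximable functions of $h\in[-1,1]^N$ with $\omega(0)=\mathbf 1$; and*
- *a* readout *$z=z(y)\in\mathbb R^N$, in which each coordinate is $\frac12\zeta^{-1/2}$ times the logarithm of a ratio of two entries of $y$.*

*These satisfy the following.*

*(a) Every $\zeta^2$-solution of $(K,\omega(h))$ has $\|z^3-Wz-h\|\le(1+\|z\|)/T$.*

*(b) Every exact solution of $(K,\mathbf 1)$ has $\|z^3-Wz\|\le\|z\|/T$. If its readout is $0$, then $x$ and $y$ are constant vectors.*

## 2.4 Proof Sketch of the Hardness Reductions

We group the locations into pairs and encode a signal as the imbalance within a pair, as is done with pairs of goods in [CDDT09, CPY17]. From a constant number of pairs we build a gadget that sits exactly at a pitchfork bifurcation. Its only solution is the balanced one, but a small push $e$ creates an imbalance proportional to $e^{1/3}$. We then join $N$ gadgets by weak trade links. Since $a\ne b$, a link affects its exporter and its importer differently. By combining links in the two directions we can therefore realize any matrix $W$.

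The main difficulty is to control *all* equilibria. Under agglomeration, a union of weakly linked gadgets typically has equilibria in which one gadget holds almost all the income and the others are nearly empty. These say nothing about $W$. We exclude them by placing the gadgets on one directed cycle of strong links. We show that the weak links carry little trade in every equilibrium. Balanced trade then forces the same flow through every gadget, and a local analysis applies.

# 3 From Cubic Systems to Gravity Models

We prove Theorems 8 and 3 in this section. Assume $\psi<-1/2$. There are two cases.

- **Case A:** $\chi>0$. Then $\mu:=a+b-1<-1$.
- **Case B:** $\chi<0$. Then $b>a>1$, because $a-1=-\phi/\chi$ and $b-a=-1/\chi$.

## 3.1 Critical Gadgets

A *gadget* is given by an integer $L$, a real number $\theta$ with $0<|\theta|<1$, and an $L\times L$ zero-one matrix $Q$ with at most one $1$ in each row and column. Let

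$$F(t)=\operatorname{artanh}(\theta\tanh t)=\theta t-\tfrac13\theta(1-\theta^2)t^3+O(|t|^5).$$

The function $F$ is odd and bounded, and $|F'(t)|<|\theta|$ for $t\ne0$. For $w=(\xi,\eta)\in\mathbb R^L\times\mathbb R^L$, define

$$u=b\xi+(a-1)\eta,\qquad v=(b-1)\xi+a\eta,\qquad Aw=(Q^Tu,\,Qv),\qquad G(w)=w-F(Aw). \tag{4}$$

**Lemma 3.** *There is a gadget, with $\theta$ algebraic, that has the following properties.*

1. *$G(w)=0$ only for $w=0$.*
2. *The kernel of $I-\theta A$ is spanned by one vector $r=(\xi^*,\eta^*)$ with $\eta_1^*=1$.*
3. *Let $\ell=(\ell^\xi,\ell^\eta)$ span the left kernel, let $u^*,v^*$ be obtained from $r$ by (4), and let $\mathbf e_1$ be the first unit vector. The numbers*

$$\kappa_0=\theta\,\ell\cdot(Q^T\mathbf e_1,Q\mathbf e_1),\qquad\kappa_1=\ell^\xi_1u_1^*,\qquad\kappa_2=\ell_1^\eta v_1^*,\qquad\kappa_3=\frac{1-\theta^2}{3\theta^2}\,\ell\cdot r^3$$

*satisfy $\kappa_0\ne0$, $\kappa_1^2\ne\kappa_2^2$ and $\kappa_3\ne0$.*

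*Proof.* *Case A.* Take $L=1$, $Q=(1)$ and $\theta=1/\mu$. Suppose $\xi=F(u)$ and $\eta=F(v)$. Since $u-v=\xi-\eta$ and $F$ is a contraction, we get $\xi=\eta$. Then $\xi=F(\mu\xi)$, which forces $\xi=0$ because $|F(t)|<|t/\mu|$ for $t\neq0$.

The eigenvalues of $A$ are $\mu$ and $1$. The right and left eigenvectors for $\mu$ are $r=(1,1)$ and $\ell=(b-1,a-1)$. So $\kappa_0$ and $\kappa_3$ are nonzero multiples of $a+b-2$. Also $\kappa_2^2-\kappa_1^2=\mu^2(a-b)(a+b-2)\neq0$.

*Case B.* Choose $L\ge2$ with $(a-1)(b-1)(ab)^{L-2}>1$. Let $Q_{l,l+1}=1$ for $l<L$, with all other entries $0$. Then $A$ is nonnegative, and its rows for $\xi_1$ and $\eta_L$ are zero. The other coordinates lie on the cycle

$$\eta_1\to\xi_2\to\cdots\to\xi_L\to\eta_{L-1}\to\cdots\to\eta_1,$$

along which the entries of $A$ have product $(a-1)(b-1)(ab)^{L-2}>1$. So the restriction of $A$ to these coordinates is irreducible and has spectral radius greater than $1$. Let $\theta$ be the reciprocal of this radius. Property 2 follows from the Perron–Frobenius theorem. All entries of $r$ are positive except $\xi_1^*=\eta_L^*=0$, so $u^*$ and $v^*$ are positive.

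Put $t=a/b$. We claim that the left kernel is spanned by the positive vector

$$\ell_l^\xi=t^{l-1}v_l^*,\qquad \ell_l^\eta=t^lu_l^* .$$

Indeed, $r=\theta Ar$ says that $\theta v_{l+1}^*=\eta_l^*$ and $\theta u_{l-1}^*=\xi_l^*$. Together with $\xi_1^*=\eta_L^*=0$, this gives for every $w$

$$\theta\,\ell\cdot Aw=\sum_{l=1}^Lt^{l-1}\big(t\,\eta_l^*u_l+\xi_l^*v_l\big).$$

Since $tb=a$, the coefficient of $\xi_l$ on the right is $t^{l-1}v_l^*$, and that of $\eta_l$ is $t^lu_l^*$. This proves the claim. Hence all four $\kappa$'s are positive, and $\kappa_2=t\kappa_1\ne\kappa_1$.

Finally, suppose $w=F(Aw)$ with $w\ne0$. Then $|w|\le\theta A|w|$, with strict inequality in every coordinate where $w$ is nonzero. Taking the inner product with $\ell$ gives $\ell\cdot|w|<\ell\cdot|w|$, a contradiction. □

We fix the gadget and the vector $\ell$ from this proof. The next lemma is a Lyapunov–Schmidt reduction.

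**Lemma 4.** *Let $e=G(w)$ and $m=\eta_1$. If $\|e\|$ is below a suitable constant, then*

$$\|w\|=O(\|e\|^{1/3}),\qquad w=mr+O(\|e\|),\qquad \kappa_3m^3=\ell\cdot e+O(\|e\|^{5/3}).$$

*Proof.* Since $F$ is bounded, $w$ stays in a compact set. By Property 1, $w$ is then as small as we like when $e$ is small. We have

$$e=(I-\theta A)w+\tfrac13\theta(1-\theta^2)(Aw)^3+O(\|w\|^5).$$

Write $w=mr+w'$. The map $I-\theta A$ is injective on the subspace $\eta_1=0$, which contains $w'$. So $\|w'\|=O(\|e\|+\|w\|^3)$, and hence $\|w'\|=O(\|e\|+|m|^3)$. Taking the inner product with $\ell$ and using $Ar=r/\theta$ gives

$$\ell\cdot e=\kappa_3m^3+O(m^2\|e\|+|m|^5+\|e\|^3).$$

As $\kappa_3\ne0$ and $m$ is small, $|m|^3=O(\|e\|)$. All three claims follow. □

## 3.2 Our Construction

Fix an integer $k\ge15$, and in Case B require also that $k(1-a/b)\ge15$. Let $\zeta=T^{-k}$ and $\lambda=T^2\zeta$. We take $T_0$ large enough for all the estimates below.

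**Locations.** There are $n=NL=O(T)$ *sites* $(g,l)$, with $1\le g\le N$ and $1\le l\le L$. The sites with first coordinate $g$ form gadget $g$, and $(g,1)$ is its *port*. Each site $i$ has two locations, $i+$ and $i-$.

**Strong links.** Let $\hat Q$ be block diagonal with $N$ copies of $Q$. Let $\Pi$ be the identity matrix in Case A. In Case B, let $\Pi$ be the cyclic shift $\Pi_{i,i+1}=1$, with the sites in lexicographic order. In both cases $\hat Q\le\Pi$ entrywise.

**Weak links.** Let

$$E=\frac{\kappa_3(\kappa_2W-\kappa_1W^T)}{\kappa_2^2-\kappa_1^2},\qquad\text{so that}\qquad\kappa_1E^T+\kappa_2E=\kappa_3W.$$

We also view $E$ as an $n\times n$ matrix supported on the ports. Choose $E'$ within $\zeta$ of $E$ in every entry, so that the matrix $B$ below is rational. This takes polynomial time, because $\theta$ and the $\kappa$'s are fixed algebraic numbers.

**The economy.** For sites $i,j$ and signs $\sigma,\sigma'\in\{+1,-1\}$, set

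$$C_{ij}=(1-\lambda)\Pi_{ij}+\frac\lambda n,\qquad B=\theta\hat Q+\zeta E',\qquad K_{i\sigma,\,j\sigma'}=\frac{C_{ij}+\sigma\sigma'B_{ij}}2 .$$

The weights are $\omega_{i\sigma}(h)=e^{\sigma\beta_i}$. Here $\beta_{(g,1)}=(\kappa_3/\kappa_0)\zeta^{3/2}h_g$, and $\beta_i=0$ if $i$ is not a port. The readout is

$$z_g=\tfrac12\zeta^{-1/2}\ln\big(y_{(g,1)+}\,/\,y_{(g,1)-}\big).$$

The entries of $E'$ are $O(1)$, and $\lambda/n\ge T\zeta/L$. Hence $|B_{ij}|\le\vartheta C_{ij}$ for the constant $\vartheta=(1+|\theta|)/2<1$. So $K$ is doubly stochastic, with entries in $[\zeta,1]$.

## 3.3 Proof of Correctness

Fix $h\in[-1,1]^N$, a number $0\le\epsilon\le\zeta^2$, and an $\epsilon$-solution $(x,y)$ of $(K,\omega(h))$. For a positive vector $f$ on the locations, define its *mean* and *imbalance* at site $i$ by

$$\bar f_i=\tfrac12(f_{i+}+f_{i-}),\qquad\hat f_i=\tfrac12\ln(f_{i+}/f_{i-}).$$

Thus $f_{i\sigma}=\bar f_i(1+\sigma\tanh\hat f_i)$.

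Let $\xi=\hat x$, $\eta=\hat y$ and $w=(\xi,\eta)$, and let $w_g$ be the part of $w$ on gadget $g$. Define $u$ and $v$ at every site as in (4). Then $\hat\gamma=u+\beta$ and $\hat\delta=v+\beta$. Let $\Gamma$ and $\Delta$ be the averages of $\bar\gamma_i$ and $\bar\delta_i$ over all sites.

Substituting $K$ into (2) gives

$$\bar x=e^{\pm\epsilon}\big((1-\lambda)\Pi^T\bar\gamma+\lambda\Gamma\mathbf 1\big),\qquad\bar y=e^{\pm\epsilon}\big((1-\lambda)\Pi\bar\delta+\lambda\Delta\mathbf 1\big), \tag{5}$$

$$\xi_j=\operatorname{artanh}\frac{\sum_iB_{ij}\bar\gamma_i\tanh\hat\gamma_i}{\sum_iC_{ij}\bar\gamma_i}\pm\epsilon,\qquad\eta_i=\operatorname{artanh}\frac{\sum_jB_{ij}\bar\delta_j\tanh\hat\delta_j}{\sum_jC_{ij}\bar\delta_j}\pm\epsilon. \tag{6}$$

The fractions in (6) lie in $[-\vartheta,\vartheta]$, so $\|w\|=O(1)$. Also, directly from the definitions,

$$\bar Y_i,\quad\bar x_i^b\bar y_i^a,\quad\bar\gamma_i\bar y_i,\quad\bar\delta_i\bar x_i\quad\text{agree up to factors }e^{O(\|w\|+\|\beta\|)}. \tag{7}$$

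We scale prices so that $\Gamma=\Delta$ in Case A, and so that $\max_i\bar Y_i=1$ in Case B. This changes no imbalance. The key lemma says that every solution is nearly uniform.

**Lemma 5.** *We have $\|w\|=O(T^{-4})$, and all entries of $\bar x$, $\bar y$, $\bar\gamma$ and $\bar\delta$ are $1+O(T^{-4})$.*

We first derive Theorem 8 from it.

*Proof of Theorem 8.* Let $j^-$ be the site with $\Pi_{j^-j}=1$. By Lemma 5, the first denominator in (6) is $\bar\gamma_{j^-}(1+O(\lambda T^{-4}))$. Since $n\zeta=O(\lambda)$, the first fraction equals

$$\theta\tanh\big((\hat Q^T\hat\gamma)_j\big)+\zeta(E'^T\hat\gamma)_j+O(\lambda T^{-4}\|\hat\gamma\|).$$

The second fraction has the transposed expansion. On the relevant intervals, the derivatives of $\operatorname{artanh}$ and $F$ are $1+O(T^{-4})$ and $\theta+O(T^{-4})$. So the vectors $e_g=G(w_g)$ together form a vector

$$e=\theta(\hat Q^T\beta,\hat Q\beta)+\zeta(E'^Tu,E'v)+O\big(T^{-2}\zeta\|w\|+T^{-4}\|\beta\|+\epsilon\big). \tag{8}$$

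In particular $\|e\|=O(D)$, where $D=T\zeta\|w\|+\|\beta\|+\epsilon$.

Lemma 4 gives $\|w\|^3=O(D)$. As $\|\beta\|+\epsilon=O(\zeta^{3/2})$, it follows that $\|w\|=O(\sqrt{T\zeta})$ and $D=O((T\zeta)^{3/2})$. Put $m_g=\eta_{(g,1)}$, so that $m=\sqrt\zeta\,z$. By Lemma 4 again,

$$w_g=m_gr+O(D)\qquad\text{and}\qquad\kappa_3m_g^3=\ell\cdot e_g+O(T\zeta D).$$

Since $T\zeta$ is small, the first equation implies

$$\|w\|=O(\|m\|+\|\beta\|+\epsilon). \tag{9}$$

In (8), replace each $w_g$ by $m_gr$ and replace $E'$ by $E$. This costs $O(T\zeta D+T\zeta^2\|w\|)$, which is within the error term of (8). We obtain

$$\kappa_3m_g^3=\kappa_0\beta_{(g,1)}+\zeta\big((\kappa_1E^T+\kappa_2E)m\big)_g+O\big(T^{-2}\zeta\|w\|+T^{-4}\|\beta\|+\epsilon\big).$$

Dividing by $\kappa_3\zeta^{3/2}$ and using (9),

$$\|z^3-Wz-h\|=O\big(T^{-2}(\|z\|+\|h\|)+\epsilon\zeta^{-3/2}\big).$$

This proves (a) and the inequality in (b).

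Finally, suppose $h=0$, $\epsilon=0$ and $z=0$. Then $w=0$ by (9). So the two locations at each site agree, and we drop the bars.

In Case A, multiply the equations in (5) by $\delta_i$ and by $\gamma_i$. This shows $\Gamma\delta_i=\Delta\gamma_i$, so $\gamma=\delta$ and $x=y$. Now (5) reads $x_i-(1-\lambda)x_i^\mu=\lambda\Gamma$. The left side is strictly increasing in $x_i$, so $x$ is constant.

In Case B, let $d=\max\{\|\ln x\|,\|\ln y\|\}$, which is $O(T^{-4})$. By (5),

$$Y_{i+1}-Y_i=\lambda(\Gamma\delta_{i+1}-\Delta\gamma_i)=O(\lambda d).$$

As $\max_iY_i=1$, we get $b\ln x_i+a\ln y_i=\ln Y_i=O(n\lambda d)$. By (5) again,

$$\ln x_{i+1}=\ln\gamma_i+O(\lambda d)=(b/a)\ln x_i+O(n\lambda d).$$

Apply this where $|\ln x_i|$ is largest. Since $b/a>1$, we get $d=O(n\lambda d)$, and so $d=0$. □

It remains to prove Lemma 5.

*Proof of Lemma 5.* Half of the trade from site $i$ to site $j$ is

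$$\Phi_{ij}=\tfrac12\sum_{\sigma,\sigma'}K_{i\sigma,j\sigma'}\gamma_{i\sigma}\delta_{j\sigma'}=\bar\gamma_i\bar\delta_j\big(C_{ij}+B_{ij}\tanh\hat\gamma_i\tanh\hat\delta_j\big).$$

By (2), the $i$th row sum and the $i$th column sum of $\Phi$ are both $e^{\pm\epsilon}\bar Y_i$. We can write $\Phi$ as a matrix supported on $\Pi$ plus the *weak flow*

$$\Phi'_{ij}=\bar\gamma_i\bar\delta_j\Big(\frac\lambda n+\zeta E'_{ij}\tanh\hat\gamma_i\tanh\hat\delta_j\Big)=\frac\lambda n\,\bar\gamma_i\bar\delta_j\big(1+O(\|\hat\gamma\|/T)\big).$$

*Step 1: the weak links are negligible.* We show that for all $i$,

$$\lambda\Gamma=O(T^{-12}\bar x_i)\qquad\text{and}\qquad\lambda\Delta=O(T^{-12}\bar y_i). \tag{10}$$

In Case A, $\Phi-\Phi'$ is diagonal. So the $i$th row and column sums of $\Phi'$ differ by $O(\epsilon\bar Y_i)$. By (5) and (7), $\bar Y_i=O(n\bar\gamma_i\Delta)$. Since $\epsilon n/\lambda=O(\zeta)$ and $\Gamma=\Delta$, we obtain

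$$\bar\gamma_i/\bar\delta_i=1+O(\|\hat\gamma\|/T+\zeta). \tag{11}$$

Hence (7) gives $\bar x_i\asymp\bar y_i$ and $\bar\gamma_i\asymp\bar x_i^\mu$. By (5), $\bar x_i\ge\bar\gamma_i/2$. As $\mu<0$, this forces $\bar x_i=\Omega(1)$, and so $\bar\gamma_i=O(1)$ for all $i$. Then (5) gives $\bar x_i=O(1)$. So all four means are $\asymp1$, and (10) follows from $\lambda\le T^{-12}$.

In Case B, (5) places every $\bar y_i$ between $e^{-\epsilon}\lambda\Delta$ and $e^{\epsilon}n\Delta$. So any two of them have ratio $O(1/\zeta)$. Let $i^*$ be a site where $\bar x$ is largest. By (7) and $\bar Y_{i^*}\le1$, every site $j$ satisfies

$$(\bar x_{i^*}/\bar x_j)^b=O(\zeta^{-a}/\bar Y_j).$$

By (5) we also have $\bar\gamma_i\le2\bar x_{i+1}\le2\bar x_{i^*}$. As $b>1$ and $\bar Y_j\le1$, all $i$ and $j$ satisfy

$$\bar\gamma_i\bar\delta_j=O(\bar x_{i^*}\bar Y_j/\bar x_j)=O\big(\zeta^{-a/b}\,\bar Y_j^{1-1/b}\big)=O(\zeta^{-a/b}).$$

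The total weak flow is therefore

$$\sum_{i,j}\Phi'_{ij}=O(n\lambda\zeta^{-a/b})=O(T^3\zeta^{1-a/b})=O(T^{-12}).$$

Row $i$ and column $i+1$ of $\Phi-\Phi'$ have the same sum. Hence $\sum_i|\bar Y_{i+1}-\bar Y_i|=O(T^{-12}+n\epsilon)$, which gives

$$\bar Y_i=1-O(T^{-12})\quad\text{for all }i. \tag{12}$$

Now $\lambda\Gamma\bar\delta_j\asymp\sum_i\Phi'_{ij}=O(T^{-12})$ and $\bar\delta_j\bar x_j\asymp1$. This is the first half of (10). The second half follows in the same way from the row sums.

*Step 2: the imbalances are small.* By (5), (10) and $\zeta|E'_{ij}|\le\lambda/n$, the first fraction in (6) equals $\theta\tanh((\hat Q^Tu)_j)+O(T^{-12})$. The second equals $\theta\tanh((\hat Qv)_i)+O(T^{-12})$. Since $\operatorname{artanh}$ is Lipschitz on $[-\vartheta,\vartheta]$, we get $G(w_g)=O(T^{-12})$ for every $g$. Lemma 4 gives $\|w\|=O(T^{-4})$.

*Step 3: the means are close to $1$.* The factors in (7) are now $1+O(T^{-4})$. By (5) and (10), $\bar x_j=(\Pi^T\bar\gamma)_j(1+O(T^{-12}))$.

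In Case A, (11) gives $\ln\bar y_i=\ln\bar x_i+O(T^{-4})$. Hence $\ln\bar x_i=\mu\ln\bar x_i+O(T^{-4})$.

In Case B, (12) gives $\ln\bar y_i=-(b/a)\ln\bar x_i+O(T^{-4})$. Hence $\ln\bar x_{i+1}=(b/a)\ln\bar x_i+O(T^{-4})$, which we apply where $|\ln\bar x_i|$ is largest.

In both cases $\|\ln\bar x\|=O(T^{-4})$. The bounds for $\bar y$, $\bar\gamma$ and $\bar\delta$ follow. □

## 3.4 Identical Locations and the Triangle Inequality

*Proof of Theorem 3.* Given an instance $(W,h)$ of **CUBIC**, apply Theorem 8 with $T=\max\{N,T_0,1000\}$. Let $z$ be the readout of any $\zeta^2$-solution. Then $\|z\|^3\le2\|z\|+1+(1+\|z\|)/T$, so $\|z\|\le2$ and $\|z^3-Wz-h\|\le0.003$. A rational approximation of $z$ therefore solves the instance.

We now replace $(K,\omega(h))$ by an economy of the required form. In this proof $i$ and $j$ range over the locations of $K$. Let $\epsilon'=\zeta^3$, and let $M$ be a sufficiently large fixed power of $1/\zeta$. Replace location $i$ by $M_i$ copies, where $|M_i-M\omega_i|\le1$. Write $o(s)$ for the original of copy $s$. Give all copies supply shifter $1$, and set

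$$K'_{ss}=1,\qquad K'_{st}=\zeta K_{o(s)o(t)}\quad\text{for }s\ne t.$$

The off-diagonal entries lie in $[\zeta^2,\zeta]$. So the trade costs are at least $1$, are polynomially bounded, and satisfy the triangle inequality. The number of copies is polynomial in $N$ and is at least $1/\epsilon'$. It thus suffices to decode an $\epsilon'$-equilibrium. By Lemma 1, this gives an $\epsilon'$-solution $(x,y)$ of $(K',\mathbf 1)$.

By (2), any two entries of $x$ have ratio $O(\zeta^{-2})$, and the same holds for $y$. So any two entries of $\gamma$, or of $\delta$, have ratio $\zeta^{-O(1)}$, with a bound independent of $M$. Define

$$x'_j=\zeta\sum_sK_{o(s)j}\gamma_s,\qquad y'_i=\zeta\sum_tK_{i\,o(t)}\delta_t .$$

These sums differ from those in (2) only in the diagonal term. That term is at most a $\zeta^{-O(1)}/M$ fraction of the sum. For large $M$, therefore, $x_s=e^{\pm2\epsilon'}x'_{o(s)}$ and $y_s=e^{\pm2\epsilon'}y'_{o(s)}$. Substituting back gives

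$$x'_j=e^{O(\epsilon')}\,\zeta M\sum_iK_{ij}\,\omega_i(x'_i)^b(y'_i)^{a-1},$$

and the corresponding equation for $y'$. By Lemma 2, a multiple of $(x',y')$ is a $\zeta^2$-solution of $(K,\omega(h))$. Its readout is $z(y')$, which we can approximate in polynomial time. The theorem now follows from Theorem 7. □

# 4 From Satisfiability to Uniqueness

We prove Theorem 4 in this section. The economy $(K,\mathbf 1)$ of Theorem 8 always has the equilibrium $p=\mathbf 1$. We choose $W$ so that it has another one exactly when a given formula is satisfiable.

## 4.1 Lifting Regular Solutions

Theorem 8 maps equilibria to approximate solutions of the cubic system. We also need a converse.

**Lemma 6.** *Let $\|W\|\le1/4$ and $(z^*)^3=Wz^*$, and suppose that $J=3\operatorname{diag}(z^*)^2-W$ is nonsingular. If $T/\|J^{-1}\|^2$ exceeds a suitable constant, then $(K,\mathbf 1)$ has an exact solution with $\|z-z^*\|\le2/\sqrt T$.*

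*Proof.* Note that $\|z^*\|\le1/2$. Let $Z$ be the cube of radius $1/\sqrt T$ around $z^*$. Given $(\ln x,\ln y)$ in the domain of (3) and a point $z^\circ\in Z$, let $z=z(y)$. Let $h$ be $T(z^\circ-z)$ with each coordinate truncated to $[-1,1]$. By Brouwer's theorem, the map

$$(\ln x,\ln y,z^\circ)\mapsto\big(H_{\omega(h)}(\ln x,\ln y),\ \operatorname{proj}_Z(z^\circ-J^{-1}h)\big)$$

has a fixed point. At this point, Lemma 2 shows that a multiple of $(x,y)$ is an exact solution of $(K,\omega(h))$ with readout $z$. Theorem 8(a) then gives $\|z\|\le1.2$ and $\|z^3-Wz-h\|\le3/T$.

Suppose $z_g>z_g^\circ+1/T$ for some $g$. Then $h_g=-1$ and $z_g^3\le0.3-1+3/T$. So $z_g<-0.8<z_g^\circ$, a contradiction. The opposite case is symmetric, and hence $\|z-z^\circ\|\le1/T$.

Taylor expansion at $z^*$ now gives $h=J(z^\circ-z^*)+O(1/T)$. Therefore

$$z^\circ-J^{-1}h=z^*+O(\|J^{-1}\|/T),$$

and this point lies in $Z$. The projection does not move it, so $h=0$. □

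## 4.2 Our Construction

We reduce from positive one-in-three 3SAT, which is NP-complete [GJ79]. An instance has $m$ clauses, each with three distinct unnegated variables, and asks for an assignment that makes exactly one variable true in each clause. We assume that every variable occurs in some clause.

Add one new variable, with index $0$, to every clause. The instance is satisfiable if and only if some sign vector $\sigma$ is *balanced* on every clause, meaning that two of its four signs are positive. (The true variables are those whose sign agrees with $\sigma_0$.) Let $d_i$ be the number of clauses containing variable $i$, so that $\sum_id_i=4m$.

For each clause we create three vectors $f_j$ supported on its four variables:

$$\tfrac14(1,1,-1,-1),\qquad\tfrac14(1,-1,1,-1),\qquad\tfrac14(1,-1,-1,1).$$

The next lemma expresses the hardness of the $4\to4$ matrix norm in the form we need. The hardness of that norm is known [HO10].

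**Lemma 7.** *There is an absolute constant $c_0>0$ such that, if the instance is unsatisfiable, every real vector $s$ satisfies*

$$\sum_j(f_j\cdot s)^4\le\sum_i\frac{d_i}4s_i^4-c_0\|s\|^4.$$

*Proof.* Consider one clause. Its three vectors and $\frac14(1,1,1,1)$ are orthogonal and have Euclidean length $1/2$. So, summing within the clause,

$$\sum_j(f_j\cdot s)^4\le\Big(\frac14\sum_is_i^2\Big)^2\le\frac14\sum_is_i^4 .$$

Equality holds throughout only if $s$ is a multiple of a balanced sign vector on the clause. By compactness there is $c_0>0$ such that every point of $[-1,1]^4$ with total slack less than $c_0$ is within $0.1$ of such a multiple.

By homogeneity, let $\|s\|=1$. Suppose every clause has slack less than $c_0$. A clause containing a largest coordinate shows that $|s_0|\ge0.8$. Since variable $0$ is in every clause, the signs of $s$ are then balanced on every clause, a contradiction. So some clause has slack at least $c_0$, and summing over the clauses proves the lemma. □

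Let $\varrho$ be a sufficiently small rational constant multiple of $1/m$. Define

$$\bar\varrho=\varrho+\varrho^3,\qquad\nu=4\varrho^2,\qquad\nu'=\frac{\varrho^3-(1-\nu)\bar\varrho^3}{\bar\varrho}=\varrho^4+O(\varrho^6).$$

Then $\nu m\le c_0$ and $\nu'>0$. Our cubic system has unknowns $z=(s,t)$, with one $s_i$ for each variable and one $t_j$ for each vector $f_j$:

$$t_j^3+t_j=f_j\cdot s,\qquad(1-\nu)s_i^3+\nu's_i=\frac4{d_i}\sum_jf_{j,i}\,(f_j\cdot s-t_j). \tag{13}$$

It has the form $z^3=W_0z$ with $\|W_0\|\le8$. The substitution $z\mapsto z/6$ turns it into the system with matrix $W=W_0/36$, and $\|W\|\le1/4$. We apply Theorem 8 to $W$ with a sufficiently large $T=2^{\mathrm{poly}(m)}$, and output $(K,\mathbf 1)$. This takes polynomial time.

## 4.3 Proof of Correctness

*Proof of Theorem 4.* Suppose first that the instance is unsatisfiable. Take any exact solution, and let $(s,t)$ be six times its readout. By Theorem 8(b), the equations (13) hold with errors $O(\|(s,t)\|/T)$.

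The inverse of $t\mapsto t^3+t$ is $1$-Lipschitz. So $\|t\|\le2\|s\|$, and we may replace $t_j$ by the exact root $\tilde t_j$ of its equation at a cost of $O(\|s\|/T)$. This root lies between $0$ and $f_j\cdot s$, and hence

$$(f_j\cdot s)(f_j\cdot s-\tilde t_j)=(f_j\cdot s)\,\tilde t_j^3\le(f_j\cdot s)^4.$$

Multiply the equation of $s_i$ by $d_is_i/4$ and sum over $i$. By Lemma 7,

$$\sum_i\frac{d_i}4\big((1-\nu)s_i^4+\nu's_i^2\big)\le\sum_i\frac{d_i}4s_i^4-c_0\|s\|^4+O(m\|s\|^2/T).$$

Since $\nu m\le c_0$, this gives $\nu'\|s\|^2=O(m\|s\|^2/T)$. So $s=0$ and $t=0$. By Theorem 8(b) and Lemma 1, the prices are a multiple of $\mathbf 1$. The equilibrium is unique.

Now suppose that $\sigma$ is balanced on every clause. In each clause, one vector has $f_j\cdot\sigma=\pm1$, and we call it *active*. The other two have $f_j\cdot\sigma=0$. By the definition of $\nu'$, the point

$$s=\bar\varrho\,\sigma,\qquad t_j=\varrho\,(f_j\cdot\sigma)$$

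solves (13).

Let $(\dot s,\dot t)$ be in the kernel of the Jacobian at this point. Then $\dot t_j=(f_j\cdot\dot s)/(1+3t_j^2)$, and so

$$\big(3(1-\nu)\bar\varrho^2+\nu'\big)\,\dot s_i=\frac{3\varrho^2}{1+3\varrho^2}\cdot\frac4{d_i}\sum_{j\text{ active}}f_{j,i}\,(f_j\cdot\dot s).$$

The coefficient on the left is $3\varrho^2-5\varrho^4+O(\varrho^6)$. The right side has absolute value at most $(3\varrho^2-9\varrho^4+O(\varrho^6))\|\dot s\|$. Hence $\dot s=0$, and the Jacobian is nonsingular.

The vector $z^*=(s,t)/6$ is nonzero and rational, with polynomially many bits. So $\|J^{-1}\|$ and $1/\|z^*\|$ are at most $2^{\mathrm{poly}(m)}$, with a bound independent of $\sigma$. For our choice of $T$, Lemma 6 gives an exact solution with nonzero readout. The corresponding equilibrium is not a multiple of $\mathbf 1$. □

# 5 A Polynomial-Time Algorithm for $\psi\ge-1/2$

We prove Theorem 5 in this section. The proof rests on one inequality, stated in terms of the square roots of prices.

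**Lemma 8.** *Let $\psi\ge-1/2$. Let $p^*$ be an equilibrium, with incomes $Y^*$ and expenditure shares $\pi_{ij}=K_{ij}(p_i^*/P_j^*)^{-\phi}$. For any positive $p$, put $t_i=\sqrt{p_i/p_i^*}$. Then*

$$\sum_i\frac{S_i(p)-Y_i(p)}{t_i}\ \ge\ \Big(\min_{i,j}\pi_{ij}\Big)\Big(\sum_jY_j^*\Big)\big(\sqrt{t_{\max}}-\sqrt{t_{\min}}\big)^2.$$

*Proof.* We have $\sum_i\pi_{ij}=1$ and $\sum_j\pi_{ij}Y_j^*=Y_i^*$. Let $s_j=\sqrt{P_j/P_j^*}$. By (1),

$$s_j^{-2\phi}=\sum_i\pi_{ij}t_i^{-2\phi},\qquad Y_j=Y_j^*\,t_j^{2+2\psi}s_j^{-2\psi},\qquad S_i=\sum_j\pi_{ij}(t_i/s_j)^{-2\phi}Y_j .$$

Jensen's inequality gives $\sum_i\pi_{ij}t_i^{-2\phi-1}\ge s_j^{-2\phi-1}$. Therefore

$$\sum_i\frac{S_i-Y_i}{t_i}\ge\sum_jY_j\Big(\frac1{s_j}-\frac1{t_j}\Big)=\sum_jY_j^*\Big(\frac{t_j}{s_j}\Big)^{1+2\psi}(t_j-s_j)\ge\sum_jY_j^*(t_j-s_j).$$

The last step holds term by term, because $1+2\psi\ge0$. Since $p^*$ is an equilibrium, the final sum equals

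$$\sum_jY_j^*\Big(\sum_i\pi_{ij}t_i-s_j\Big).$$

As $\phi>0$, the power mean $s_j$ is at most the geometric mean of $t$ with weights $\pi_{ij}$. Let $\pi_0=\min\pi_{ij}$. Move weight $\pi_0$ from each of $t_{\max}$ and $t_{\min}$ to the value $\sqrt{t_{\max}t_{\min}}$. This preserves the geometric mean and lowers the arithmetic mean by $\pi_0(\sqrt{t_{\max}}-\sqrt{t_{\min}})^2$. By the AM–GM inequality, each bracket above is at least this amount. □

Lemma 8 is a strict Minty-type inequality. Such inequalities give separating hyperplanes for the ellipsoid method (see [NP92, AFSZ25]). We include the details for our case.

*Proof of Theorem 5.* If $p$ is also an equilibrium, the left side of Lemma 8 is zero. So $p$ is a multiple of $p^*$, which proves uniqueness.

Assume $n\ge2$ and $\epsilon<1$. Normalize $p_1^*=1$ and put $q^*=\sqrt{p^*}$. By (2), any two entries of $x^*$, or of $y^*$, have ratio at most $\max K_{ij}/\min K_{ij}$. So Lemma 1 gives a computable $U=2^{\mathrm{poly}}$ with $q^*\in[2/U,U/2]^n$.

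We search the box $\mathcal B=\{q\in[1/U,U]^n:q_1=1\}$. For $q\in\mathcal B$ let

$$g_i(q)=\frac{S_i(q^2)-Y_i(q^2)}{q_i}.$$

Then $g(q)\cdot q=0$, and $g(q)\cdot q^*$ is the left side of Lemma 8. On $\mathcal B$, all quantities in (1) lie between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$. They have derivatives at most $2^{\mathrm{poly}}$ and can be approximated to any precision in polynomial time. Hence there is a computable $\Lambda=2^{\mathrm{poly}}$, with $\Lambda\ge U$, such that for $d=\|q-q^*\|_2$,

$$g(q)\cdot(q^*-q)\ge d^2/\Lambda,\qquad\|g(q)\|_2\le\Lambda d,\qquad|\ln(S_i/Y_i)|\le\Lambda d. \tag{14}$$

Let $\epsilon_1=\epsilon/(2\Lambda^2)$. Let $\mathcal K\subset\mathcal B$ be the ball of radius $\epsilon_1/(16\Lambda^3)$ around $q^*$ in the hyperplane $q_1=1$. Run the central-cut ellipsoid method [GLS88, Theorem 3.2.1] in this hyperplane.

If the center $q$ is outside $\mathcal B$, a facet of $\mathcal B$ separates it from $\mathcal K$. Otherwise, compute $\tilde g$ with $\|\tilde g-g(q)\|_2\le\epsilon_1/(4\Lambda^2)$. There are two cases.

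1. If $\|\tilde g\|_2\le\epsilon_1$, then (14) gives $d\le\Lambda\|g(q)\|_2\le2\Lambda\epsilon_1$. So $q^2$ is an $\epsilon$-equilibrium, and we stop.
2. Otherwise $d\ge\epsilon_1/(2\Lambda)$. Then $\tilde g\cdot(q^*-q)\ge d^2/(2\Lambda)$ and $\|\tilde g\|_2\le2\Lambda d$. The radius of $\mathcal K$ is at most $d/(8\Lambda^2)$. So $\tilde g\cdot(q'-q)>0$ for all $q'\in\mathcal K$, and we cut with $\tilde g$.

Every ellipsoid contains $\mathcal K$, and the volumes decrease geometrically. So the method stops in time polynomial in the input size and $\log(1/\epsilon)$. □

# 6 Membership in PPAD

We use the following result of [CPY17, Theorem 14 in the arXiv version], which extends one of [EY10]. Consider a family of self-maps of explicitly given rational polytopes. Suppose that their Lipschitz constants are $2^{\mathrm{poly}}$, and that they can be evaluated within $\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$. Then finding a point that moves by at most $\epsilon$ is in PPAD.

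*Proof of Theorem 6.* Take $R$ in (3) to be polynomial in the input size. Each coordinate of $H_\omega$ is a difference of two log-sum-exp functions of affine forms. The linear parts of these forms have norm $O(1)$, so $H_\omega$ is $O(1)$-Lipschitz. It can also be evaluated to any precision in polynomial time.

Hence finding a point that moves by at most $\epsilon'$ is in PPAD. By Lemmas 2 and 1, such a point gives an $O(\epsilon')$-equilibrium whose log-prices are polynomially bounded. Take $\epsilon'$ to be a small constant multiple of $\min\{\epsilon,1\}$, and round the prices within a factor $e^{\pm\epsilon'}$. The result is a rational $\epsilon$-equilibrium. □

# 7 PPAD-Hardness of Cubic Systems

We prove Theorem 7 by a reduction from **PURE-CIRCUIT**, which is PPAD-complete [DFHM24]. An instance is a set of nodes and gates, in which each node is the output of exactly one gate. The goal is to give each node a value in $\{0,1,\bot\}$ so that all gates are satisfied. There are two types of gates, each on three distinct nodes.

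- **NOR** has inputs $i,j$ and output $l$. If both inputs are $0$, the output is $1$. If either input is $1$, the output is $0$.
- **PURIFY** has input $i$ and outputs $j,l$. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

*Proof of Theorem 7.* For each node $i$, create unknowns $z_i'',z_i',z_i$ and the equations

$$(z_i'')^3=t_i,\qquad(z_i')^3=z_i'',\qquad z_i^3=z_i'.$$

Here $t_i$ is an affine form determined by the gate with output $i$. For a NOR gate, $t_l=-z_i-z_j-1$. For a PURIFY gate, $t_j=z_i+1/2$ and $t_l=z_i-1/2$. This is an instance of **CUBIC**.

Consider any solution with error at most $0.01$. Its largest absolute value $Z$ satisfies $Z^3\le2Z+1.01$, so $Z\le2$. It follows that $|z_i'|\le1.27$ and $|z_i|\le1.1$.

If $t_i\ge1/4$, then $z_i''\ge0.62$, $z_i'\ge0.84$ and $z_i\ge0.9$. Symmetrically, $t_i\le-1/4$ implies $z_i\le-0.9$. Give node $i$ the value $1$ if $z_i\ge0.9$, the value $0$ if $z_i\le-0.9$, and $\bot$ otherwise.

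At a NOR gate, two inputs equal to $0$ give $t_l\ge0.8$. One input equal to $1$ gives $t_l\le-0.9+1.1-1=-0.8$. So the gate is satisfied.

At a PURIFY gate, $t_j\ge1/2$ or $t_l\le-1/2$, so some output is in $\{0,1\}$. If $|z_i|\ge0.9$, both forms have the sign of $z_i$ and absolute value at least $0.4$. Both outputs then equal the input. □

# 8 Conclusions

For positive trade elasticities, the value $\psi=-1/2$ separates two kinds of gravity models. At and above it, the equilibrium is unique and efficiently computable in every geography. Below it, both finding an equilibrium and deciding uniqueness are intractable in the worst case. We exclude only the line $1+\phi+\psi=0$, where the existence theorem does not apply.

Several questions remain. First, our hard instances have asymmetric trade costs, and the reduction depends on this. What is the complexity for symmetric costs, or for costs given by distances in the plane? Second, Theorem 3 rules out a fully polynomial approximation scheme unless PPAD is tractable, but it leaves open the case of constant $\epsilon$. Finally, it would be interesting to locate the corresponding threshold in models with many sectors or with commuting.
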